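\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tG}{\widetilde{G}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title{Cyclic Homology, the Gauss-Manin Connection and Drinfeld Twists}
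\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact connected Lie group or a connected complex reductive group. We determine which Drinfeld twists of $G$ (unitary ones, in the compact case) preserve the periodic cyclic homology of every $G$-algebra. All of them do precisely when $\pi_1(G)$ is torsion-free. For compact $G$ the same holds for entire cyclic homology, and we integrate the Gauss-Manin connection explicitly along every smooth path of twists through the trivial one. Noncommutative tori are the case of a torus acting on itself.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic problem in cyclic homology is to decide which changes in the multiplication of an algebra leave the periodic theory unchanged. The model case is the smooth noncommutative torus $\cA_\Theta$, whose periodic cyclic cohomology was computed by Connes \cite{Co1} and Nest \cite{Nest}. Yashinski \cite{Y1} explained why the answer does not depend on $\Theta$. He proved that Getzler's Gauss-Manin connection \cite{Ge} is integrable along the family $\{\cA_{t\Theta}\}$, and he found its parallel translation maps.

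The algebra $\cA_\Theta$ is obtained from $C^\infty(\T^n)$ by a Drinfeld twist. In general, a twist $F$ of a group $G$ replaces the product $m$ of any $G$-algebra $A$ by $m\circ F$, giving a new algebra $A_F$. We study this construction in two settings. In the first, $G$ is a compact connected Lie group, $A$ is a Fr\'echet algebra with a smooth action, and $F$ is unitary. In the second, $G$ is a connected complex reductive group, the action is rational, and $F$ is arbitrary.

Our main result (Theorems \ref{Thm-Criterion} and \ref{Thm-Main}) is that, in both settings,
\[ HP_\bullet(A_F)\cong HP_\bullet(A)\ \text{ for all $F$ and $A$}\quad\Longleftrightarrow\quad \pi_1(G)\text{ is torsion-free}. \]
The condition holds for tori, for $U(n)$ and $GL_n$, and for all simply connected groups. For an arbitrary connected $G$, a given twist preserves $HP_\bullet$ of all $G$-algebras if and only if $\End(V)_F$ is simple for every irreducible projective representation $V$, and only finitely many $V$ need to be tested. The proof uses neither a path from $F$ to the trivial twist nor a classification of twists, which is an open problem for reductive groups \cite{Gel}. For compact $G$ we obtain the same invariance for entire cyclic homology and cohomology (Theorem \ref{Thm-Entire}). For noncommutative tori, this invariance was suggested in \cite[\S 5]{Y1}.

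We then return to the Gauss-Manin connection. For any compact connected $G$ and any $G$-algebra, it is integrable along every smooth path of unitary twists that contains the trivial twist. If $\pi_1(G)$ is torsion-free, it is integrable along every smooth path of unitary twists (Theorem \ref{Thm-GM}). We give a closed formula for parallel translation, in which the only correction term comes from the center of $G$. In particular, for semisimple $G$ the Chern-Connes pairings with invariant cocycles do not move at all. Taking $G=\T^n$ and $A=C^\infty(\T^n)$ gives back the main theorem of \cite{Y1}.

The earlier invariance theorems known to us concern twists by abelian groups, or gradings by discrete groups. Neshveyev \cite{Nes} proved invariance of periodic cyclic cohomology under Rieffel deformation by isometric actions of $\R^n$, and Chakraborty, Tang and Yao \cite{CTY} gave a version equivariant for a finite group. Yamashita \cite{Yam} and Chakraborty and Yamashita \cite{CY} computed the Gauss-Manin monodromy for cocycle deformations of graded algebras. What is new here is the passage to nonabelian connected groups and arbitrary twists, with a sharp criterion. We do not treat noncompact real groups, so \cite{Nes} is covered only for actions that factor through a torus. We also leave open the integrability of the connection along paths of twists that fail our criterion.

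Several of our tools are known. The comparison with an invariant subcomplex, and its use in Section \ref{Sec-GM}, follow the plan of \cite{Y1}. Our coefficient modules are the stable anti-Yetter-Drinfeld modules of \cite{HKRS}, and the description of ordinary cyclic homology by such coefficients is in the spirit of \cite{Ka, Sh}. Localization at semisimple elements is familiar from \cite{BG, Ch}. The main step is the vanishing result, Theorem \ref{Thm-Vanishing}. Its proof uses a matrix factorization modeled on Kostant's Dirac operator; compare \cite{FT}. The condition on $\pi_1(G)$ is Hodgkin's, and it plays a parallel role in the $K$-theoretic work of Meyer and Nest \cite{MN}.

\section{Preliminaries}

\subsection{Groups and modules}

In the \emph{smooth setting}, $G$ is a compact connected Lie group and $\cO=\cO(G)$ denotes $C^\infty(G)$. A $G$-module is a Fr\'echet space with a smooth action, $\otimes$ is the completed projective tensor product, and all maps are continuous. In the \emph{algebraic setting}, $G$ is a connected complex reductive group, $\cO$ is its algebra of regular functions, $G$-modules are rational, and $\otimes$ is algebraic. Statements that do not name a setting apply to both.

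A \emph{representation} is a finite-dimensional $G$-module, taken to be unitary in the smooth setting. A \emph{$G$-algebra} is a $G$-module with an equivariant associative product $m$. We write $p$ for the averaging projection onto invariants, and $\fl$ for the flip of two tensor factors.

In the smooth setting, a distribution on $G^k$ is the same thing as an endomorphism of $V_1\otimes\dots\otimes V_k$ that is natural in the representations $V_i$ and has norm bounded by a polynomial in their highest weights. It acts on any tensor product of $k$ $G$-modules. Since $G$-finite vectors are dense, identities between such operators can be checked on representations.

We need two theorems of Borel \cite{Bo} and Steinberg \cite{St}.
\begin{enumerate}
\item[(G1)] If $\pi_1(G)$ is torsion-free, the centralizer of every semisimple element is connected.
\item[(G2)] If $G$ is compact and $\pi_1(G)$ has an element of prime order $\ell$, then $G$ has a subgroup $(\Z/\ell)^2$ that lies in no torus.
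\end{enumerate}
Fix a finite cover $\tG\to G$ with $\pi_1(\tG)$ torsion-free, taking $\tG=G$ when possible, and let $C$ be its kernel. Then $G$ acts on $\tG$ by conjugation. It also acts on $\End(V)$ for each irreducible representation $V$ of $\tG$.

\subsection{Cyclic homology}

Let $A_+=A\oplus\C e$ be the unitization of a $G$-algebra $A$. Put $C_0(A)=A$ and $C_n(A)=A_+\otimes A^{\otimes n}$. For $y\in G$ define
\begin{align*}
b_y(a_0\otimes\dots\otimes a_n)&=\sum_{j=0}^{n-1}(-1)^j a_0\otimes\dots\otimes a_ja_{j+1}\otimes\dots\otimes a_n\\
&\qquad+(-1)^n(ya_n)a_0\otimes a_1\otimes\dots\otimes a_{n-1},\\
B_y(a_0\otimes\dots\otimes a_n)&=\sum_{j=0}^{n}(-1)^{jn}e\otimes ya_{n-j+1}\otimes\dots\otimes ya_n\otimes a_0\otimes\dots\otimes a_{n-j},
\end{align*}
where $B_y$ is zero if $a_0=e$. The operator $\partial_y=b_y+B_y$ satisfies
\begin{equation}\label{Eq-Curvature}
\partial_y^2=1-y,\qquad g\partial_yg^{-1}=\partial_{gyg^{-1}},
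\end{equation}
where $y$ and $g$ act diagonally \cite{Vo}. At $y=1$ we have the usual differential $b+B$ on $C_\per(A)=\prod_nC_n(A)$, with homology $HP_\bullet(A)$. Cochains are finite sums of linear functionals on the spaces $C_n(A)$, and they give $HP^\bullet(A)$.

\subsection{Operations on the cyclic complex}

We use Getzler's operators \cite{Ge} with the conventions of \cite[\S 2.4]{Y1}. For a linear map $X:A\to A$, let $X_i$ denote $X$ applied to the entry $a_i$, with $X(e)=0$, and put $L_X=\sum_iX_i$. Let $I_D$ be the contraction with a Hochschild cochain $D$. If $D$ is a $2$-cochain, each term of $I_D$ is formed as follows. One applies $D$ to two adjacent entries, and then either multiplies the first two entries, or permutes cyclically and inserts $e$.

Put $(\delta X)(a,a')=X(a)a'+aX(a')-X(aa')$. Then
\begin{equation}\label{Eq-CHF}
[b+B,I_X]=L_X-I_{\delta X}.
\end{equation}
For derivations $X$ and $Y$, there is an operator $I\{X,Y\}$ with
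\begin{equation}\label{Eq-CHF2}
[b+B,I\{X,Y\}]=\sum_{1\le i<j}X_iY_j+\sum_{i\ge1}Y_0X_i-I_{m(X\otimes Y)}-I_YI_X.
\end{equation}
Commutators are graded. All these operators commute with $G$ when the cochains do.

\subsection{The Gauss-Manin connection}

Let $\{m_t\}_{t\in J}$ be a smooth family of products on a Fr\'echet space $A$, where $J$ is an open interval. Write $A_t=(A,m_t)$, and let $A_J$ be the algebra of smooth sections. The $C^\infty(J)$-linear periodic complex of $A_J$ is $C^\infty(J,C_\per(A))$, and
\[ \nabla_{GM}=\frac{d}{dt}+I_{m_t'} \]
is a chain map on it \cite{Y1,Y2}. We call $\nabla_{GM}$ \emph{integrable} if every class in every $HP_\bullet(A_s)$ is the value at $s$ of exactly one class in $HP^{C^\infty(J)}_\bullet(A_J)$ killed by $\nabla_{GM}$. Evaluating this class at $t$ defines the parallel translation $P_{s,t}:HP_\bullet(A_s)\to HP_\bullet(A_t)$.

\section{Twisted algebras}

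A \emph{twist} of $G$ is a family of invertible linear maps $F_{V,W}\in\End(V\otimes W)$, natural in the representations $V$ and $W$, such that $F_{\C,V}=F_{V,\C}=1$ and
\begin{equation}\label{Eq-Cocycle}
F_{U\otimes V,W}(F_{U,V}\otimes1)=F_{U,V\otimes W}(1\otimes F_{V,W}).
\end{equation}
In the smooth setting we require each $F_{V,W}$ to be unitary, so that $F$ is a distribution on $G\times G$. In the algebraic setting a twist is simply a Hopf $2$-cocycle on $\cO$.

We write $F_{U,V,W}$ for either side of \eqref{Eq-Cocycle}. Iterating gives operators $F_{V_0,\dots,V_n}$, which may be computed with any bracketing. For a $G$-algebra $A$, the product $m\circ F_{A,A}$ is associative, and $A_F$ denotes $A$ with this product.

\begin{example}\label{Ex-Abelian}
Let $H\subset G$ be a compact abelian subgroup, and let $\gamma$ be a normalized unitary $2$-cocycle on $\widehat H$. Multiplication by $\gamma(\alpha,\beta)$ on the product of weight spaces $V_\alpha\otimes W_\beta$ is a twist. For $H=G=\T^n$, $A=C^\infty(\T^n)$ and $\gamma(\alpha,\beta)=\exp(2\pi i\sum_{j>k}\theta_{jk}\alpha_j\beta_k)$, we get $A_F=\cA_\Theta$. Other twists come from nonabelian finite subgroups. In the algebraic setting they also come from solvable subgroups, as the Jordanian twist of $SL_2$ does; see \cite{EG}.
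\end{example}

\begin{lemma}\label{Lem-Duality}
Let $W$ be a representation, with canonical element $\omega\in W^*\otimes W$ and evaluation $\ev:W\otimes W^*\to\C$. In dual bases, the matrices of $F^{-1}\omega$ and $\ev\circ F$ are inverse to each other. In particular $\ev\,F\,\fl\,F^{-1}\omega=\dim W$. In the smooth setting, with orthonormal bases, both matrices are unitary.
\end{lemma}

\begin{proof}
By \eqref{Eq-Cocycle}, naturality and normalization,
\[ (\ev F\otimes1)(w\otimes F^{-1}\omega)=(\ev\otimes1)F_{W\otimes W^*,W}^{-1}F_{W,W^*\otimes W}(w\otimes\omega)=w. \]
This is the first claim, and taking the trace gives the second. If $F$ is unitary, both matrices have Hilbert-Schmidt norm $(\dim W)^{1/2}$. So the singular values $s_i$ of either one satisfy $\sum s_i^2=\sum s_i^{-2}=\dim W$, which forces $s_i=1$.
\end{proof}

\begin{lemma}\label{Lem-Semisimple}
If $V$ is an irreducible representation of $\tG$, then $\End(V)_F$ is semisimple.
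\end{lemma}

\begin{proof}
The product of $\End(V)$ has a bimodule section $\Delta$, which is $G$-equivariant after averaging. By \eqref{Eq-Cocycle}, $F^{-1}\Delta$ is a bimodule section of the twisted product. Hence $\End(V)_F$ is separable.
\end{proof}

\section{The $G$-invariant cyclic complex}

\subsection{Coefficients}

A \emph{coefficient module} is a $G$-module $M$ with an $\cO$-module structure that is equivariant for the conjugation action on $\cO$. An operator on a $G$-module $X$ that depends smoothly, or regularly, on $y\in G$ then acts on $M\otimes X$. Let $\tau_X$ be the operator obtained in this way from the action of $y$ on $X$.

Define $T:M\to M$ by applying the action map $\cO\otimes M\to M$ to the orbit map $y\mapsto yv$ of $v\in M$. On $(M\otimes X)^G$ we have $T\tau_X=1$. We call $M$ \emph{stable} if $T=1$. Equivalently, $\tau_X=1$ on $(M\otimes X)^G$ for all representations $X$. Submodules and quotients of stable modules are stable.

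For stable $M$, formula \eqref{Eq-Curvature} shows that $\partial_y$ is a differential on
\[ C_\per(A;M)=\prod_n(M\otimes C_n(A))^G. \]
Let $\C_1$ be $\C$, with $\cO$ acting by evaluation at $1\in G$. Then $C_\per(A;\C_1)$ is the \emph{$G$-invariant cyclic complex} $C_\per(A)^G$. For a torus, this is the $\g$-invariant complex of \cite{Y1}.

\subsection{The coefficient module of a twist}

Let $M=\cO$, with $G$ acting by left translation. We identify any $G$-module $X$ with $(M\otimes X)^G$ by sending $x$ to the function $g\mapsto gx$. Put $\Phi=F_{A_+,A,\dots,A}$ on $C_n(A)$.

\begin{proposition}\label{Prop-Module}
Each twist $F$ makes $M$ into a stable coefficient module $M_F$, in such a way that $\Phi$ is an isomorphism of complexes $C_\per(A_F)\to C_\per(A;M_F)$ for every $G$-algebra $A$.
\end{proposition}

\begin{proof}
Put $\sigma_{V,W}=F_{W,V}\,\fl\,F_{V,W}^{-1}$ and $R_{V,W}=\fl\,\sigma_{V,W}$. View $M\otimes W$ as a space of functions $G\to W$, and set
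\[ \tau_W=\Gamma R_{\cO,W}\Gamma^{-1},\qquad (\Gamma u)(g)=g\,u(g). \]
In $R_{\cO,W}$ the group acts on $\cO$ by right translation. The operator $\tau_W$ is natural in $W$. It commutes with the diagonal action of $G$, because $\Gamma^{-1}$ turns that action into left translation. Under $V\otimes W=(M\otimes V\otimes W)^G$, it corresponds to $R_{V,W}$.

Define $f\cdot v=(1\otimes\ev_1)\tau_\cO(v\otimes f)$ for $f\in\cO$ and $v\in M$, again with right translation on $\cO$. By naturality, the matrix coefficient $y\mapsto\langle w^*,yw\rangle$ acts by $v\mapsto(1\otimes w^*)\tau_W(v\otimes w)$. So the notation $\tau_W$ agrees with the one above, and the action is equivariant.

Let $c$ be the permutation that moves the last of three factors to the front. By \eqref{Eq-Cocycle},
\[ \sigma_{U\otimes V,W}=F_{W,U,V}\,c\,F_{U,V,W}^{-1},\qquad \sigma_{U,V\otimes W}=F_{V,W,U}\,c^2\,F_{U,V,W}^{-1}. \]
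Hence $\sigma_{U,V\otimes W}=\sigma_{W\otimes U,V}\,\sigma_{U\otimes V,W}$. This says that $\tau_{V\otimes W}=\tau_V\tau_W$ on $(M\otimes U\otimes V\otimes W)^G$. As $U$ is arbitrary, the identity holds on $M\otimes V\otimes W$, so the action of $\cO$ is multiplicative. It is unital because $R_{V,\C}=1$, and stable because $R_{\C,W}=1$.

Finally, $\Phi$ carries the twisted product of two adjacent entries to the untwisted one, and it commutes with insertion of $e$. It carries the cyclic permutation to $\sigma$, which is $\tau_A$ in the last entry followed by the cyclic permutation. Therefore it carries $b$ and $B$ to $b_y$ and $B_y$.
\end{proof}

\begin{proposition}\label{Prop-Splitting}
In the smooth setting, $M_F=\C_1\oplus M_F'$ as coefficient modules, where $\C_1$ consists of the constants and $M_F'$ of the functions of mean zero. In the algebraic setting, there are submodules $M_1\subset M_0\subset M_F$ with $M_0/M_1\cong\C_1$.
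\end{proposition}

\begin{proof}
Let $\mathbf 1\in M$ be the constant function, and let $\chi_W$ be the character of a representation $W$. Apply $\tau_W$ to $\mathbf 1\otimes\omega$ and contract $W^*$ with $W$. By Lemma \ref{Lem-Duality},
\begin{equation}\label{Eq-Character}
\chi_W\cdot\mathbf 1=(\ev\,\fl\,R_{W^*,W}\,\omega)\mathbf 1=(\dim W)\mathbf 1.
\end{equation}

In the smooth setting, $\tau_W$ is unitary for the $L^2$ inner product. For an orthonormal basis $w_i$ of $W$, \eqref{Eq-Character} gives $\sum_i\langle\tau_W(\mathbf 1\otimes w_i),\mathbf 1\otimes w_i\rangle=\dim W$. Thus $\tau_W$ fixes each $\mathbf 1\otimes w_i$, and so it also preserves the orthogonal complement of $\mathbf 1\otimes W$.

In the algebraic setting, let $M_0=\cO\cdot\mathbf 1\cong\cO/\mathfrak a$. By \eqref{Eq-Character}, every invariant element of $\mathfrak a$ vanishes at $1$. For $f\in\mathfrak a$, the average $pf$ also lies in $\mathfrak a$, so $f(1)=(pf)(1)=0$. Evaluation at $1$ therefore maps $M_0$ onto $\C_1$. Let $M_1$ be its kernel.
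\end{proof}

In the algebraic setting we put $M_F'=M_1\oplus M_F/M_0$. In the smooth setting, the splitting gives chain maps
\[ j_F=\Phi^{-1}:C_\per(A)^G\to C_\per(A_F),\qquad \Pi_F=p\Phi:C_\per(A_F)\to C_\per(A)^G, \]
with $\Pi_Fj_F=1$. The complementary summand is $C_\per(A;M_F')$.

\subsection{A vanishing theorem}

\begin{theorem}\label{Thm-Vanishing}
Suppose $\pi_1(G)$ is torsion-free, and let $M$ be a stable coefficient module with $M^G=0$. In the algebraic setting, assume that the isotypic components of $M$ are finite-dimensional. Then $C_\per(A;M)$ is contractible for every $G$-algebra $A$. The contraction is natural in $M$ and changes the degree $n$ by a bounded amount.
\end{theorem}

\begin{proof}
Let $E=C_\per(A)$ in the smooth setting and $E=\bigoplus_nC_n(A)$ in the algebraic setting. In the latter case, a contraction of $(M\otimes E)^G$ with bounded change of degree extends to the product.

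\smallskip
\emph{Step 1: localization.} For a semisimple $s\in G$, let $Z$ be its centralizer, which is connected by (G1), and let $\z$ be the Lie algebra of $Z$. Let $\cS$ be $C^\infty(\z)$ in the smooth setting, and the ring of formal power series on $\z$ in the algebraic setting. We reduce the problem to contracting a complex
\begin{equation}\label{Eq-Local}
\big((N\otimes E)^Z,\ \partial_{s\exp x}\big).
\end{equation}
Here $N$ is a $Z$-equivariant $\cS$-module with $N^Z=0$, and $x$ stands for the action on $N$ of the linear coordinates of $\z$.

In the smooth setting, take a small invariant ball $U\subset\z$. The map $[g,\xi]\mapsto gs\exp(\xi)g^{-1}$ identifies $G\times_ZU$ with an open subset of $G$. Choose a finite partition of unity by class functions, each with support $K$ in such a tube. Multiplication by one of them is a chain map that factors through $C_\per(A;M_K)$, where $M_K\subset M$ is the submodule of elements supported in $K$. So it suffices to treat $M_K$.

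This module carries an action of $C^\infty(G/Z)$. Let $N$ be its quotient by the closed span of the elements $fv$ with $f$ vanishing at the base point. Functions on the tube act on $N$ through their restrictions to $U$, so $N$ is an $\cS$-module. The map $v\mapsto(g\mapsto[g^{-1}v])$ is an isomorphism $M_K\to C^\infty(G,N)^Z$. To invert it, lift a function to $u:G\to M_K$, and apply the action map $C^\infty(G/Z,M_K)\to M_K$ to $gZ\mapsto\int_Zgz\,u(gz)\,dz$. Frobenius reciprocity now gives $(M_K\otimes X)^G=(N\otimes X)^Z$ for all $X$. In particular $N^Z=0$, and we arrive at \eqref{Eq-Local}.

In the algebraic setting, $M$ is the union of its finitely generated equivariant submodules. The construction below is natural, and its change of degree is bounded in terms of $\dim G$. So we may assume that $M$ is finitely generated. It is then killed by an ideal of finite codimension in $\cO^G$. After passing to a summand, it is killed by $\mathfrak m^k$, where $\mathfrak m\subset\cO^G$ is the maximal ideal at a semisimple element $s$.

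Let $\mathfrak n\subset\cO(Z)^Z$ be the maximal ideal at $s$. By Luna's slice theorem \cite{Lu}, conjugation induces an isomorphism
\[ G\times_Z\operatorname{Spec}(\cO(Z)/\mathfrak n^k\cO(Z))\cong\operatorname{Spec}(\cO/\mathfrak m^k\cO). \]
Thus $M$ is induced from its restriction $N_0$ to the slice, and $(M\otimes X)^G=(N_0\otimes X)^Z$. The module $N_0$ has finite-dimensional isotypic components. Every nonempty closed invariant subset of its support contains $s$, so by Krull's theorem $N_0$ embeds in its completion $N$ at $s$. It follows that $N$ is the product of the isotypic components of $N_0$. Hence $(N_0\otimes E)^Z=(N\otimes E)^Z$, and we again arrive at \eqref{Eq-Local}. In what follows, $\cS\otimes N$ means power series with coefficients in $N$, while the tensor product with $E$ remains algebraic.

\smallskip
\emph{Step 2: a resolution.} Let $X_a$ be a basis of $\z$, orthonormal for an invariant inner product on the compact form. Let $x^a$ be the corresponding coordinates acting on $N$, and let $\rho$ be the action of $Z$ on $N$. Write $\mu:\cS\otimes N\to N$ for the action map.

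Since $\exp(t\xi)$ fixes $\xi$, the operators $v\mapsto\mu(\xi\mapsto\rho(\exp t\xi)v)$ form a one-parameter group commuting with $Z$ and with $\cS$. We write it as $e^{tw}$; its generator is $w=\sum_ax^a\rho(X_a)$. The operator $T$ on $M$ induces $\rho(s)e^w$ on $N$, so stability gives
\begin{equation}\label{Eq-Stable}
\rho(s)e^w=1.
\end{equation}

Let $P=\cS\otimes N\otimes\Lambda^\bullet\z^*$. We regard its elements as functions of $\xi\in\z$ with values in $N\otimes\Lambda^\bullet\z^*$, and we write $\vartheta$ for the action of $Z$ on the values. Let $\varepsilon^a$ and $i_a$ be exterior and interior multiplication. On $P$ we have the Koszul differential
\[ k=\sum_a(\xi^a-x^a)\,i_a \]
and the Chevalley-Eilenberg differential $d$ of $\z$ with coefficients in $N$, applied pointwise in $\xi$.

Cartan's formula gives $[d,\sum_a\xi^ai_a]=\vartheta(\xi)$. Equivariance of the $\cS$-action gives
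\[ \sum_a[d,x^a]\,i_a=\sum_{a,b}[x,X_b]^a\,\varepsilon^bi_a=-\sum_ax^a\operatorname{ad}^*(X_a), \]
and therefore $[d,\sum_ax^ai_a]=w$. We conclude that
\[ [k,d]=Y,\qquad\text{where } Y=\vartheta(\xi)-w. \]
The operators $e^{-tY}=\vartheta(\exp(-t\xi))e^{tw}$ commute with $k$ and $d$. Put
\[ \varphi=\int_0^1e^{-tY}dt,\qquad\psi=\int_0^1(1-t)e^{-tY}dt, \]
so that $Y\varphi=1-e^{-Y}$ and $\varphi+Y\psi=1$.

On $\mathcal P=(P\otimes E)^Z$, with the usual sign rule, define
\[ D=k-\varphi d+\partial_{s\exp\xi}. \]
The element $s\exp\xi$ fixes $\xi$, and $s$ acts trivially on $\z^*$. So by \eqref{Eq-Stable}, the action of $s\exp\xi$ on the factor $E$ agrees on $\mathcal P$ with $\vartheta(s\exp\xi)^{-1}=e^{-Y}$. By \eqref{Eq-Curvature},
\[ D^2=-Y\varphi+(1-e^{-Y})=0. \]

\smallskip
\emph{Step 3: $\mathcal P$ is contractible.} Since $Z$ is connected and $N^Z=0$, the Casimir operator $Q=\sum_a\rho(X_a)^2$ is invertible on $N$. In the smooth setting, its inverse is the action of the Green's function of $Z$. The operator $h=Q^{-1}\sum_a\rho(X_a)i_a$ satisfies $[d,h]=1$, as in Whitehead's lemma.

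The operator $h$ is equivariant and acts pointwise in $\xi$. It therefore commutes with $e^{-tY}$ and anticommutes with $\partial_{s\exp\xi}$. Hence
\[ [D,\psi d-h]=Y\psi+\varphi-[k,h]=1-[k,h]. \]
This shows that $[k,h]$ commutes with $D$. It lowers the exterior degree by two, so it is nilpotent. Thus $H=(\psi d-h)(1-[k,h])^{-1}$ is a contraction of $\mathcal P$.

\smallskip
\emph{Step 4: descent to $N$.} Extend $\mu$ by zero in positive exterior degree. It is then a chain map from $\mathcal P$ to the complex \eqref{Eq-Local}. The inclusion $c$ of constant functions is a linear section of it.

The substitution $\xi=x+\eta$ is an equivariant automorphism of $P$. It turns $k$ into contraction with the Euler vector field in $\eta$, and $\mu$ into evaluation at $\eta=0$. The radial homotopy therefore gives an equivariant operator $\kappa$, raising the exterior degree by one, with $[k,\kappa]=1-c\mu$.

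On $\ker\mu$ we have $[D,\kappa]=1+\nu$, where $\nu=[D-k,\kappa]$ raises the exterior degree and so is nilpotent. Thus $\kappa'=\kappa(1+\nu)^{-1}$ contracts $\ker\mu$. It follows that
\[ c'=c-\kappa'(Dc-c\,\partial_{s\exp x}) \]
is a chain map with $\mu c'=1$, and so $\mu Hc'$ contracts \eqref{Eq-Local}. Each term of this operator contains at most $\dim G+1$ factors $\partial$, and no other factor changes the degree in $E$.
\end{proof}

For general $G$, put $\widetilde M=\cO(\tG)\otimes_\cO M$. We have $\cO(\tG)=\bigoplus_cL_c$, where $c$ runs over the characters of $C$ and
\[ L_c=\{f: f(zy)=c(z)^{-1}f(y)\text{ for all }z\in C\}. \]
Each $L_c$ is the module of sections of an equivariant line bundle on $G$.

\begin{corollary}\label{Cor-Vanishing}
Theorem \ref{Thm-Vanishing} holds without the assumption on $\pi_1(G)$, provided that $M^G=0$ is replaced by $\widetilde M^G=0$.
\end{corollary}

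\begin{proof}
The operator $T$ is multiplicative on tensor products over $\cO$, and it is the identity on $\cO(\tG)$ with the conjugation action. So $\widetilde M$ is a stable coefficient module for $\tG$. It is an equivariant summand of $M\otimes V$ for some representation $V$, so it inherits the finiteness hypothesis. Apply Theorem \ref{Thm-Vanishing} to $\tG$, and note that $C_\per(A;M)$ is the direct summand of $C_\per(A;\widetilde M)$ with $c=1$.
\end{proof}

\section{Invariance of cyclic homology under twisting}

\subsection{Periodic cyclic homology}

\begin{lemma}\label{Lem-Count}
Let $V$ be an irreducible representation of $\tG$ on which $C$ acts by $c$. The number of simple factors of $\End(V)_F$ is
\[ \dim(L_c\otimes_\cO M_F)^G=1+\dim(L_c\otimes_\cO M_F')^G. \]
\end{lemma}

\begin{proof}
Let $A=\End(V)$. By Lemma \ref{Lem-Semisimple}, the number in question is the dimension of the cokernel of $b:C_1(A_F)\to C_0(A_F)$. If $\tilde y\in\tG$ lifts $y$, the image of $b_y:C_1(A)\to A$ is the kernel of $a\mapsto\tr(\tilde y^{-1}a)$. We thus have an exact sequence of equivariant vector bundles on $G$,
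\[ \cO\otimes C_1(A)\xrightarrow{\ b_y\ }\cO\otimes A\longrightarrow L_c\longrightarrow0, \]
and it splits equivariantly. Tensor it with $M_F$, take invariants, and use Proposition \ref{Prop-Module}. This gives the left side. The equality follows from Proposition \ref{Prop-Splitting}, because $G$ acts trivially on the fiber of $L_c$ at $1$.
\end{proof}

\begin{theorem}\label{Thm-Criterion}
The following conditions on a twist $F$ are equivalent.
\begin{enumerate}
\item[(i)] $HP_\bullet(A_F)\cong HP_\bullet(A)$ for every $G$-algebra $A$.
\item[(ii)] $\End(V)_F$ is simple for every irreducible representation $V$ of $\tG$.
\end{enumerate}
It is enough to check (ii) for one $V$ for each character of $C$. When these conditions hold, $HP_\bullet(A_F)$ and $HP^\bullet(A_F)$ are naturally isomorphic to the homology and cohomology of $C_\per(A)^G$. In the smooth setting, $j_F$ and $\Pi_F$ are inverse chain homotopy equivalences.
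\end{theorem}

\begin{proof}
For a finite-dimensional semisimple algebra, the dimension of $HP_0$ is the number of simple factors. So (i) implies (ii).

Every character of $C$ occurs in an irreducible representation of $\tG$. Suppose (ii) holds for one such representation for each character. Lemma \ref{Lem-Count} then gives $(\widetilde{M_F'})^G=0$. The isotypic components of $M_F$ are finite-dimensional, so Corollary \ref{Cor-Vanishing} shows that $C_\per(A;M_F')$ is contractible.

In the smooth setting, this says that $j_F$ and $\Pi_F$ are inverse homotopy equivalences. In the algebraic setting, the functor $C_\per(A;-)$ is exact, and we have chain maps
\[ C_\per(A_F)\cong C_\per(A;M_F)\longleftarrow C_\per(A;M_0)\longrightarrow C_\per(A)^G. \]
The first arrow is injective with contractible cokernel, and the second is surjective with contractible kernel. So both are quasi-isomorphisms. The contractions change degree by a bounded amount, so the same is true for cochains.

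The trivial twist satisfies (ii), so $C_\per(A)^G$ also computes $HP_\bullet(A)$ and $HP^\bullet(A)$. This proves (i).
\end{proof}

\begin{theorem}\label{Thm-Main}
We have $HP_\bullet(A_F)\cong HP_\bullet(A)$ for all twists $F$ and all $G$-algebras $A$ if and only if $\pi_1(G)$ is torsion-free.
\end{theorem}

\begin{proof}
If $\pi_1(G)$ is torsion-free, then $C$ is trivial. So condition (ii) need only be checked for $V=\C$, where it is clear.

Otherwise, apply (G2) to a maximal compact subgroup $G_0$ of $G$. We obtain a subgroup $H\cong(\Z/\ell)^2$ lying in no torus of $G_0$. Lift two generators of $H$ to elements $u$ and $v$ of the preimage $\widetilde G_0\subset\tG$. If they commuted, $v$ would lie in a maximal torus of the centralizer of $u$ in $\widetilde G_0$, which is connected by (G1). That torus also contains $u$, a contradiction. So their commutator is an element of $C$ of order $\ell$. Choose an irreducible representation $V$ of $\tG$ on which it acts nontrivially.

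In $\End(V)$, the elements $u$ and $v$ commute up to a primitive $\ell$-th root of unity, and their $\ell$-th powers are scalars. They therefore generate a copy of $M_\ell(\C)$. We get $\End(V)=M_\ell(\C)\otimes M_q(\C)$ for some $q$, with $H$ acting trivially on the second factor. The monomials $u^iv^j$ with $0\le i,j<\ell$ have distinct $H$-weights. They identify the first factor with a twisted group algebra $\C_\gamma[\widehat H]$ for a normalized unitary cocycle $\gamma$.

Let $F$ be the twist given by $\gamma^{-1}$ as in Example \ref{Ex-Abelian}. Then $\End(V)_F=\C[\widehat H]\otimes M_q(\C)$. Its group $HP_0$ has dimension $\ell^2$, whereas $HP_0(\End(V))=\C$.
\end{proof}

For example, the twisted Hopf algebra $\cO(G)^F$ is a twist of $\cO(G)$ for the translation action of $G\times G$. So when $\pi_1(G)$ is torsion-free, its periodic cyclic homology is the $\Z/2$-graded de Rham cohomology of $G$, for every $F$.

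\subsection{Entire cyclic homology}

In the smooth setting, let $C_\ent(A)$ be the completion of the space of finite chains for the bornology generated by the sets
\[ \bigcup_n\lfloor n/2\rfloor!\,(S\cup\{e\})\otimes S^{\otimes n},\qquad S\subset A\text{ bounded}. \]
This complex defines entire cyclic homology, and its bounded dual is Connes' complex of entire cochains \cite{Co2,Me}. Factors that grow at most exponentially in $n$ can be absorbed by rescaling $S$.

\begin{theorem}\label{Thm-Entire}
In the smooth setting, suppose $F$ satisfies the conditions of Theorem \ref{Thm-Criterion}. Then $C_\ent(A_F)$ and $C_\ent(A)$ are boundedly chain homotopy equivalent. In particular, the entire cyclic homology and cohomology of $\cA_\Theta$ are independent of $\Theta$.
\end{theorem}

\begin{proof}
The proofs above involve the space $E$ only through $\Phi^{\pm1}$ and through the two maps $E\to C^\infty(G)\otimes E$ given by $y$ and $\partial_y$. All other operators act on nuclear Fr\'echet spaces built from $M_F$, for which the projective and bornological tensor products agree. Moreover, the contraction is a finite sum of finite compositions. It therefore suffices to show that the maps just listed are bounded for $E=C_\ent(A)$.

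In degree $n$, each of them is a sum of $O(n)$ terms. Each term is a natural operator $\Xi(y)$ on the tensor factors, possibly followed by one multiplication, a permutation, or an insertion of $e$. Here $\Xi(y)$ is either $\Phi^{\pm1}$ or the action of $y$ on some of the factors. On a product $V_{\lambda_0}\otimes\dots\otimes V_{\lambda_n}$ of irreducible representations, the $k$-th derivatives in $y$ of its matrix entries are bounded by $c_k(1+\sum_i|\lambda_i|)^k$. The constants $c_k$ do not depend on $n$ or on the highest weights $\lambda_i$.

Let $p^\lambda_{ij}$ be the Peter-Weyl matrix units acting on $A$, so that $a=\sum_{\lambda,j}p^\lambda_{jj}a$. Fix a bounded set $S$. In each seminorm, $p^\lambda_{ij}a$ decays faster than any power of $|\lambda|$, uniformly for $a\in S$. There are countably many seminorms. So we can choose $R_k\to\infty$ so rapidly that, with $W(r)=\prod_k(1+r/R_k)$, the set
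\[ S'=\{W(|\lambda|)^2p^\lambda_{ij}a: a\in S,\ \lambda,i,j\text{ arbitrary}\} \]
is bounded.

The function $W$ is submultiplicative and grows faster than any polynomial. Hence the matrix entries of $\Xi(y)$, divided by $\prod_iW(|\lambda_i|)$, all lie in a single bounded set $\mathcal B\subset C^\infty(G)$. Now expand each entry of $a_0\otimes\dots\otimes a_n\in S^{\otimes(n+1)}$. We find that its image under $\Xi$ is a combination of elements of $\mathcal B\otimes(S')^{\otimes(n+1)}$. The absolute values of the coefficients sum to at most
\[ \Big(\sum_\lambda(\dim V_\lambda)^2\,W(|\lambda|)^{-1}\Big)^{n+1}, \]
which is finite and exponential in $n$. The case $a_0=e$ is the same.
\end{proof}

\section{Integrating $\nabla_{GM}$ and the Chern-Connes pairing}\label{Sec-GM}

We now work in the smooth setting. Let $\{F_t\}_{t\in J}$ be a path of twists that is smooth as a path of distributions on $G\times G$. Then $A_t=A_{F_t}$ is a smooth deformation. We abbreviate $j_{F_t}$ and $\Pi_{F_t}$ to $j_t$ and $\Pi_t$.

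\subsection{The connection on the invariant complex}

For a linear operator $X$ on a representation, put $\overline X=\int_GgXg^{-1}dg$.

\begin{lemma}\label{Lem-Average}
For any twist $F$, any representations $U,V,W$ and any $X\in\End(V)$,
\[ p\,F_{U,V,W}(1\otimes X\otimes1)F_{U,V,W}^{-1}\,p=(1\otimes\overline X\otimes1)\,p. \]
\end{lemma}

\begin{proof}
By Proposition \ref{Prop-Splitting}, $\sigma$ commutes with $p$ and restricts to the ordinary flip on invariants. Conjugating by $\sigma_{U,V\otimes W}$ moves $U$ to the end, so we need only consider $pF_{V,W}(X\otimes1)F_{V,W}^{-1}p$.

By naturality, we may assume that $W$ is irreducible and that $X$ maps one irreducible summand of $V$ to another. Both sides vanish unless both summands are isomorphic to $W^*$. In that case the invariants are spanned by $\omega$, and the left side is the scalar
\[ \langle(X\otimes1)F^{-1}\omega,F^{-1}\omega\rangle/\dim W. \]
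The matrix of $F^{-1}\omega$ is unitary by Lemma \ref{Lem-Duality}, so this scalar is $\tr X/\dim W$, as required.
\end{proof}

Let $\cc$ be the complexified Lie algebra of the center of $G$, with basis $X_a$. Each $X\in\cc$ acts on $A$ as a $G$-equivariant derivation, and $L_X=0$ on $C_\per(A)^G$. By \eqref{Eq-CHF}, $I_X$ anticommutes with $b+B$ on this complex. For an antisymmetric tensor $r=\sum r^{ab}X_a\otimes X_b\in\Lambda^2\cc$, put
\[ \chi(r)=\sum_{a,b}r^{ab}I_{X_a}I_{X_b}. \]
The differentials of the one-dimensional representations of $G$ span $\cc^*$. So there is at most one $r_t\in\Lambda^2\cc$ whose action on the product $\alpha\otimes\beta$ of any two such representations is
\begin{equation}\label{Eq-r}
r_t(\alpha,\beta)=\frac12\frac{d}{dt}\log\frac{(F_t)_{\alpha,\beta}}{(F_t)_{\beta,\alpha}}.
\end{equation}

\begin{proposition}\label{Prop-Connection}
Such an $r_t$ exists and is smooth in $t$. On the homology of $C^\infty(J,C_\per(A)^G)$ we have
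\[ \Pi_t\,\nabla_{GM}\,j_t=\frac{d}{dt}+\chi(r_t), \]
and the operators $I_X$ with $X\in\cc$ anticommute with one another.
\end{proposition}

\begin{proof}
For a conjugation-invariant distribution $K$ on $G\times G$, define an operator on invariant $n$-chains by
\[ \mathcal N(K)=I_{mK}-\sum_{j=1}^nK_{[0,j-1],j}. \]
Here $K_{[0,j-1],j}$ is $K$ acting on the tensor product of the entries $0,\dots,j-1$ and on the entry $j$. Put $K_t=F_t'F_t^{-1}$. We first claim that
\begin{equation}\label{Eq-Compression}
\Pi_t\nabla_{GM}j_t=\frac{d}{dt}+\mathcal N(\overline{K_t}).
\end{equation}

We have $\Pi_t\frac{d}{dt}j_t=\frac{d}{dt}-p\,\Phi'\Phi^{-1}p$. By the product rule, $\Phi'\Phi^{-1}$ is the sum over $j$ of the operators $(K_t)_{[0,j-1],j}$, each conjugated by $(F_t)_{V,W}$. Here $V$ is the product of the entries $0,\dots,j$, and $W$ is the product of the rest. Lemma \ref{Lem-Average} now gives the sum in $\mathcal N(\overline{K_t})$.

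Next, $m_t'=m_t\circ F_t^{-1}K_tF_t$. So each term of $I_{m_t'}$ applies $F_t^{-1}K_tF_t$ to two adjacent entries, and then applies multiplications, cyclic permutations and insertions of $e$ for the algebra $A_t$. By Propositions \ref{Prop-Module} and \ref{Prop-Splitting}, $\Pi_t$ intertwines these later operations with the untwisted ones. Conjugation by $\Phi$ turns the first operation into an operator of the form in Lemma \ref{Lem-Average}, with $X=K_t$. Hence $\Pi_tI_{m_t'}j_t=I_{m\overline{K_t}}$, which proves \eqref{Eq-Compression}.

Now take the logarithmic derivative of \eqref{Eq-Cocycle} and conjugate by $(F_t)_{U\otimes V\otimes W,Y}$, for an arbitrary representation $Y$. Lemma \ref{Lem-Average} shows that $K=\overline{K_t}$ satisfies
\[ K_{U\otimes V,W}+K_{U,V}\otimes1=K_{U,V\otimes W}+1\otimes K_{V,W}. \]
Thus $\overline{K_t}$ is a continuous Hochschild $2$-cocycle of $C^\infty(G)$ with coefficients in $\C_1$. By Connes' resolution \cite{Co1}, the complex of such cochains is continuously homotopy equivalent to $\Lambda^\bullet\g_\C$ with zero differential. We may therefore write
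\[ \overline{K_t}=r_t+\delta\zeta_t,\qquad(\delta\zeta)_{V,W}=\zeta_V\otimes1+1\otimes\zeta_W-\zeta_{V\otimes W}, \]
where $r_t\in\Lambda^2\g_\C$ and the distribution $\zeta_t$ on $G$ are smooth in $t$. After averaging, both are conjugation-invariant, and so $r_t\in(\Lambda^2\g_\C)^G=\Lambda^2\cc$. Evaluating on $\C\otimes\C$ shows that $\zeta_t$ kills invariants. Evaluating on $\alpha\otimes\beta$ and antisymmetrizing gives \eqref{Eq-r}.

The sum in $\mathcal N(\delta\zeta_t)$ telescopes to $L_{\zeta_t}$, and $m\circ\delta\zeta_t$ is the Hochschild coboundary of $\zeta_t:A\to A$. By \eqref{Eq-CHF},
\[ \mathcal N(\delta\zeta_t)=-[b+B,I_{\zeta_t}]. \]
For $X,Y\in\cc$, on invariant chains we have $\sum_{i\ge1}Y_0X_i=-X_0Y_0=\sum_{j\ge1}X_0Y_j$. So \eqref{Eq-CHF2} reads
\[ \mathcal N(X\otimes Y)=-I_YI_X-[b+B,I\{X,Y\}]. \]
Since $r_t$ is antisymmetric, $\mathcal N(r_t)=\chi(r_t)$ on homology. Finally, $X\otimes X=-\frac12\delta(X^2)$, so the last two displays show that $I_XI_X=0$ on homology. Polarization gives the anticommutation.
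\end{proof}

\subsection{Parallel translation}

\begin{theorem}\label{Thm-GM}
Suppose that some $F_t$ satisfies the conditions of Theorem \ref{Thm-Criterion}. This holds if the path contains the trivial twist, and it always holds if $\pi_1(G)$ is torsion-free. Then every $F_t$ satisfies these conditions, and $\nabla_{GM}$ is integrable for every $G$-algebra $A$. Parallel translation is given by
\[ P_{s,t}=j_t\circ\exp\big(-\chi(\Omega_{s,t})\big)\circ\Pi_s,\qquad\Omega_{s,t}=\int_s^tr_u\,du. \]
The exponential is a polynomial in $\chi(\Omega_{s,t})$ of degree at most $\frac12\dim\cc$.
\end{theorem}

\begin{proof}
With $V$ and $c$ as in Lemma \ref{Lem-Count}, $L_c$ is an equivariant summand of $\cO\otimes\End(V)$. Hence $(L_c\otimes_\cO M_{F_t})^G$ is the range of an idempotent on the finite-dimensional space $(M\otimes\End(V))^G$. This idempotent depends continuously on $t$, so its rank is constant. Thus condition (ii) holds for all $t$.

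The formula in Proposition \ref{Prop-Module} shows that the action of $\cO$ on $M_{F_t}$ is smooth in $t$. The smooth sections of the family $\{M_{F_t}'\}$ therefore form a stable coefficient module $M_J'$, and $(\widetilde{M_J'})^G=0$ because this holds at every $t$. The isomorphisms $\Phi$ give
\[ C^\infty(J,C_\per(A))\cong C^\infty(J,C_\per(A)^G)\oplus C_\per(A;M_J'), \]
where the left side has the differential of $A_J$. The last summand is contractible by Corollary \ref{Cor-Vanishing}. So the families $j_t$ and $\Pi_t$ identify $HP_\bullet^{C^\infty(J)}(A_J)$ with the homology of $C^\infty(J,C_\per(A)^G)$. By Proposition \ref{Prop-Connection}, they identify $\nabla_{GM}$ with $\frac{d}{dt}+\chi(r_t)$.

On this homology, the operators $I_{X_a}I_{X_b}$ commute with each other and with $\frac{d}{dt}$, and any product of more than $\frac12\dim\cc$ of them is zero. Hence $\exp(-\chi(\Omega_{s,t}))$ is a well-defined automorphism that conjugates $\frac{d}{dt}$ to $\frac{d}{dt}+\chi(r_t)$.

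It remains to solve the equation for $\frac{d}{dt}$. The map $u\mapsto(u',u(s))$ is an isomorphism of complexes
\[ C^\infty(J,C_\per(A)^G)\longrightarrow C^\infty(J,C_\per(A)^G)\oplus C_\per(A)^G. \]
So each initial class extends to exactly one class killed by $\frac{d}{dt}$, namely the constant one.
\end{proof}

For the family $\{\cA_{t\Theta}\}$, let $\delta_1,\dots,\delta_n$ be the canonical derivations. Then $\chi(r_t)=\frac{1}{2\pi i}\sum_{j>k}\theta_{jk}I_{\delta_j}I_{\delta_k}$ on homology, and we recover the connection computed in \cite{Y1}.

\subsection{The Chern-Connes pairing}

\begin{corollary}
In the situation of Theorem \ref{Thm-GM}, let $\phi$ be a cocycle on $C_\per(A)^G$, and let $q\in M_N(A_J)$ be an idempotent or an invertible. Then
\[ \langle\phi\circ\Pi_t,\ch q_t\rangle=\sum_{0\le k\le\frac12\dim\cc}\frac{(-1)^k}{k!}\big\langle\phi\circ\chi(\Omega_{s,t})^k\circ\Pi_s,\ch q_s\big\rangle. \]
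If the center of $G$ has dimension at most one, this pairing is independent of $t$.
\end{corollary}

\begin{proof}
By \cite{Y2}, $\nabla_{GM}[\ch q]=0$. Hence $[\ch q_t]=P_{s,t}[\ch q_s]$, and we apply Theorem \ref{Thm-GM}.
\end{proof}

By Theorem \ref{Thm-Criterion}, the cocycles $\phi\circ\Pi_t$ represent all of $HP^\bullet(A_t)$. The corollary therefore determines every Chern-Connes pairing along the path.

\begin{thebibliography}{99}

\bibitem{BG} J. Block and E. Getzler, \emph{Equivariant cyclic homology and equivariant differential forms}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).

\bibitem{Bo} A. Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. 13 (1961).

\bibitem{CTY} S. Chakraborty, X. Tang and Y.-J. Yao, \emph{Smooth Connes--Thom isomorphism, cyclic homology, and equivariant quantisation}, arXiv:1907.09051.

\bibitem{CY} S. Chakraborty and M. Yamashita, \emph{Tracing cyclic homology pairings under twisting of graded algebras}, arXiv:1709.03337.

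\bibitem{Ch} H. Chen, \emph{Equivariant localization and completion in cyclic homology and derived loop spaces}, arXiv:1708.06079.

\bibitem{Co1} A. Connes, \emph{Non-commutative differential geometry}, Publ. Math. IH\'ES 62 (1985).

\bibitem{Co2} A. Connes, \emph{Entire cyclic cohomology of Banach algebras and characters of $\theta$-summable Fredholm modules}, $K$-Theory 1 (1988).

\bibitem{EG} P. Etingof and S. Gelaki, \emph{On cotriangular Hopf algebras}, Amer. J. Math. 123 (2001).

\bibitem{FT} D. Freed and C. Teleman, \emph{Dirac families for loop groups as matrix factorizations}, arXiv:1409.6051.

\bibitem{Gel} S. Gelaki, \emph{Hopf $2$-cocycles for certain affine algebraic reductive groups}, arXiv:2607.18599.

\bibitem{Ge} E. Getzler, \emph{Cartan homotopy formulas and the Gauss-Manin connection in cyclic homology}, Israel Math. Conf. Proc. 7 (1993).

\bibitem{HKRS} P. Hajac, M. Khalkhali, B. Rangipour and Y. Sommerh\"auser, \emph{Hopf-cyclic homology and cohomology with coefficients}, arXiv:math/0306288.

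\bibitem{Ka} D. Kaledin, \emph{Trace theories and localization}, arXiv:1308.3743.

\bibitem{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem{Me} R. Meyer, \emph{Local and analytic cyclic homology}, EMS Tracts in Mathematics 3, 2007.

\bibitem{MN} R. Meyer and R. Nest, \emph{An analogue of the Baum-Connes isomorphism for coactions of compact groups}, Math. Scand. 100 (2007).

\bibitem{Nes} S. Neshveyev, \emph{Smooth crossed products of Rieffel's deformations}, arXiv:1307.2016.

\bibitem{Nest} R. Nest, \emph{Cyclic cohomology of non-commutative tori}, Canad. J. Math. 40 (1988).

\bibitem{Sh} I. Shapiro, \emph{Some invariance properties of cyclic cohomology with coefficients}, arXiv:1611.01425.

\bibitem{St} R. Steinberg, \emph{Torsion in reductive groups}, Adv. Math. 15 (1975).

\bibitem{Vo} C. Voigt, \emph{Equivariant periodic cyclic homology}, J. Inst. Math. Jussieu 6 (2007).

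\bibitem{Yam} M. Yamashita, \emph{Monodromy of the Gauss--Manin connection for deformation by group cocycles}, arXiv:1207.6687.

\bibitem{Y1} A. Yashinski, \emph{The Gauss-Manin connection and noncommutative tori}, arXiv:1210.4531.

\bibitem{Y2} A. Yashinski, \emph{Smooth deformations and the Gauss-Manin connection}, arXiv:1410.0715.

\end{thebibliography}

\end{document}
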